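\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\def\ldb{\mathopen{\{\!\!\{}} \def\rdb{\mathclose{\}\!\!\}}}
\def\PP{{\mathbb P}} \def\BB{{\mathbb B}}
\def\CC{{\mathbb C}} \def\DD{{\mathbb D}}
\def\Lie{{\mathcal L}} \def\Tscr{{\mathcal T}}
\def\la{\langle} \def\ra{\rangle}
\def\eps{\epsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
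\title{Rigidity of non-commutative quasi-Hamiltonian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a quasi-bisymplectic structure is determined by its moment
map, and we characterize the moment maps which occur. In Van den Bergh's
correspondence with non-degenerate double quasi-Poisson brackets,
smoothness, compatibility and both integrability conditions turn out to be
automatic. We extend the correspondence to degenerate brackets on arbitrary
algebras, and we prove the conjecture of Fairon and Fern\'andez on the
algebras attached to coloured quivers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Double quasi-Poisson brackets \cite{VdB1} and quasi-bisymplectic forms
\cite{VdB2} are structures on an algebra $A$ which make its representation
spaces into quasi-Poisson spaces \cite{AKM} and quasi-Hamiltonian spaces
\cite{AMM}. In both cases a unit $\Phi\in A$ serves as moment map, and one
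considers three conditions: integrability, the moment map equation and
non-degeneracy. The main result of \cite{VdB2} (Theorem 7.1 there) concerns
smooth finitely generated algebras. It gives a bijection between
non-degenerate brackets and non-degenerate forms with moment map $\Phi$, and
it says that a bracket is integrable if and only if its form is. This is
just what happens in the commutative case.

In this paper we show that the non-commutative theory is far more rigid (see
Theorem \ref{main} below). Let $A$ be any algebra. If some bracket and some
form satisfy the moment map equations for $\Phi$, then $A$ is smooth, and
the bracket and the form are unique, non-degenerate, compatible and
\emph{both integrable}. The same conclusion holds if we are given only a
non-degenerate form, or only a non-degenerate bivector, with moment map
$\Phi$. Being quasi-bisymplectic is therefore a property of the pair
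$(A,\Phi)$, and we express this property by a linear condition on $d\Phi$.
In particular a Hamiltonian double quasi-Poisson structure on a smooth
algebra is non-degenerate if and only if $\Phi^{-1}d\Phi$ is a sum of
commutators.

Bozec, Calaque and Scherotzke \cite{BCS} proved that a relative Calabi-Yau
structure on the moment map yields a quasi-bisymplectic structure. As a side
result we obtain the converse (Proposition \ref{cy}).

For degenerate brackets integrability is a true condition and there is no
form. In \S\ref{secdirac} we show that the correspondence nevertheless
extends to \emph{all} double brackets with a moment map, on \emph{all}
algebras, if forms are replaced by Dirac structures (Theorem \ref{dirac}).
This is the non-commutative version of a theorem of Bursztyn and Crainic
\cite{BuCr}. Such a connection was suggested in \cite[Remark 7.6]{VdB2}.

The final section deals with the algebras which underlie Boalch's coloured
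multiplicative quiver varieties \cite{Bo2}. Fairon and Fern\'andez
conjectured that these are Hamiltonian double quasi-Poisson algebras
\cite[Conjecture 3.9]{FF}, and they expected the brackets to be
non-degenerate. They proved the conjecture for the monochromatic interval
and triangle by direct computation. We prove the conjecture, together with
non-degeneracy and uniqueness, for every coloured quiver (Theorem
\ref{boalch}).

Some of our ideas have precedents. That a moment map may determine a bracket
was shown by Naef \cite{Na} for completed free algebras. It is also behind
the treatment of non-degenerate Fox pairings on completed group algebras by
Massuyeau and Turaev \cite{MT}. The non-skew operator $Q$ below is analogous
to a Fox pairing, and to the non-skew tensors of Li-Bland and \v{S}evera
\cite{LS}. Lemma \ref{inj} is a special case of a result of Ginzburg and
Schedler \cite{GS}, and the device of adjoining auxiliary variables is taken
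from \cite{GS,Na}. We do not use \cite[Theorem 7.1]{VdB2}, so we also obtain
a short new proof of it.

\section{Preliminaries}
\subsection{Differential forms and vector fields}
Let $k$ be a field of characteristic different from $2$ and $3$, and let
$B=ke_1+\cdots+ke_n$ where the $e_p$ are orthogonal idempotents with sum
$1$. Throughout $A$ is an \emph{arbitrary} $B$-algebra and $\Phi$ is a unit
of $A$ which commutes with $B$. If $M$ is an $A$-bimodule then $M^B$, $M^A$
are the sets of elements commuting with $B$, $A$. For $m\in M$ we put
$m^\natural=\sum_p e_pme_p\in M^B$. An element $r\in A\otimes A$ is written
$r'\otimes r''$, and $r^\circ=r''\otimes r'$. Similar notation is used for
$A^{\otimes 3}$.

We put $\Omega=\Omega_{A/B}$, $\Omega A=T_A\Omega$ and
$\DR(A)=\Omega A/[\Omega A,\Omega A]$. We call $A$ \emph{smooth} if $\Omega$
is a finitely generated projective bimodule. We do not require $A$ itself to
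be finitely generated. The double derivations
\[
D=\Der_B(A,A\otimes A)=\Hom_{A^e}(\Omega,A\otimes A)
\]
are taken for the outer bimodule structure. They form a bimodule via
$(a\delta b)(\alpha)=\delta(\alpha)'b\otimes a\delta(\alpha)''$, and they
include $E:a\mapsto\sum_p(ae_p\otimes e_p-e_p\otimes e_pa)$. For
$\delta\in D$ the reduced contraction
$\imath_\delta:\DR^s(A)\to\Omega^{s-1}A$ of \cite{CBEG} is given by
\begin{equation}\label{contr}
\imath_\delta(\alpha_1\cdots\alpha_s)=\sum_j(-1)^{(j-1)(s-1)}
\delta(\alpha_j)''\alpha_{j+1}\cdots\alpha_s\alpha_1\cdots\alpha_{j-1}
\delta(\alpha_j)'.
\end{equation}
For $\omega\in\DR^2(A)$ we have the bimodule map
$\imath(\omega):D\to\Omega:\delta\mapsto\imath_\delta\omega$.

\subsection{Double brackets}
A double bracket is a bilinear map $\ldb-,-\rdb:A\times A\to A\otimes A$
such that $H_a=\ldb a,-\rdb\in D$ and $\ldb a,b\rdb=-\ldb b,a\rdb^\circ$. We
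identify it with the bimodule map $P:\Omega\to D:da\mapsto H_a$. A
\emph{bivector}, i.e.\ an element of degree two in $T_AD/[T_AD,T_AD]$,
defines a double bracket. For $\delta\Delta$ it is
\begin{equation}\label{biv}
P(\alpha)=\delta(\alpha)'\Delta\,\delta(\alpha)''
-\Delta(\alpha)'\delta\,\Delta(\alpha)''.
\end{equation}
The triple bracket
\[
\ldb a,b,c\rdb=\ldb a,\ldb b,c\rdb\rdb_L
+\tau_{(123)}\ldb b,\ldb c,a\rdb\rdb_L
+\tau_{(132)}\ldb c,\ldb a,b\rdb\rdb_L,
\]
where $\ldb a,r\rdb_L=\ldb a,r'\rdb\otimes r''$ and
$\tau_{(123)}T=T'''\otimes T'\otimes T''$, is a $B$-linear derivation in $c$
for the outer structure on $A^{\otimes3}$ \cite[Prop.\ 2.3.1]{VdB1}. The
same is clearly true for $\ldb a,b,c\rdb_{qP}=\frac14(c\,r_{a,b}-r_{a,b}\,c)$,
where
\[
r_{a,b}=\sum_p(e_pa\otimes e_pb\otimes e_p-e_pa\otimes e_p\otimes be_p
-e_p\otimes ae_pb\otimes e_p+e_p\otimes ae_p\otimes be_p).
\]

\subsection{The axioms}
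Put
\[
\theta=\Phi^{-1}d\Phi,\quad \bar\theta=d\Phi\cdot\Phi^{-1},\quad
\vartheta=\tfrac12(\theta+\bar\theta),\quad
\chi=\tfrac16\theta^3\in\DR^3(A).
\]
We have $d\theta=-\theta^2$ and $d\bar\theta=\bar\theta^2$. Following
\cite{VdB1,VdB2} we consider the conditions below on a double bracket $P$
and a form $\omega\in\DR^2(A)$.
\begin{enumerate}
\item[($\PP$1)] $\ldb a,b,c\rdb=\ldb a,b,c\rdb_{qP}$ for all $a,b,c\in A$.
\item[($\PP$2)] $H_\Phi=\frac12(\Phi E+E\Phi)$.
\item[($\PP$3)] $\im P+AEA=D$.
\item[($\BB$1)] $d\omega=\chi$.
\item[($\BB$2)] $\imath_E\omega=\vartheta$.
\item[($\BB$3)] $\im\imath(\omega)+Ad\Phi A=\Omega$.
\item[($\CC$)] $P(\imath_\delta\omega)=\delta
-\frac14\delta(\Phi)''(E\Phi^{-1}-\Phi^{-1}E)\delta(\Phi)'$ for all
$\delta\in D$.
\end{enumerate}
Here ($\PP$1) is in the form of \cite[Def.\ 5.1.1]{VdB1}. The triple
$(A,P,\Phi)$ is a \emph{Hamiltonian double quasi-Poisson algebra} if
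($\PP$1)($\PP$2) hold, and it is \emph{non-degenerate} if ($\PP$3) holds as
well. The triple $(A,\omega,\Phi)$ is \emph{quasi-bisymplectic} if
($\BB$1)($\BB$2)($\BB$3) hold. Condition ($\CC$) is called
\emph{compatibility}.

\subsection{Auxiliary variables}\label{aux}
Let $\hat A=A*_kk\la x,y,z\ra$, and adjoin the same free variables to
$\Omega A$, with $dx=dy=dz=0$. We write $\Tr$ for the class modulo graded
commutators. A derivation $X$ of $\hat A$ which kills $B,x,y,z$ gives
operators $i_X$ and $\Lie_X=di_X+i_Xd$ satisfying the usual Cartan
identities, and these descend modulo commutators.

For $\delta\in D$ and $h\in\hat A$ let $\delta_h$ be the derivation of this
kind with $\delta_h(a)=\delta(a)'h\delta(a)''$ for $a\in A$. Then
\[
(a\delta b)_h=\delta_{bha},\qquad E_h(a)=[a,h^\natural],\qquad
i_{\delta_x}\Tr(\beta)=\Tr(x\,\imath_\delta\beta)\quad(\beta\in\Omega A).
\]
No information is lost in this way. Indeed $\Tr(zg)$ determines $g$ if $g$
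does not involve $z$. Moreover the part of $\hat A/[\hat A,\hat A]$ which is
linear in each of $x,y,z$ is the direct sum of two copies of $A^{\otimes3}$,
one for each cyclic order of the variables.

\begin{lemma}\label{Elemma}
For $\beta\in\Omega A$ and $\delta\in D$ we have
\[
\Lie_{E_x}\beta=[\beta,x^\natural],\qquad
[E_x,\delta_y]=\delta_{[x^\natural,y]},\qquad
d\Tr(x\vartheta)+i_{E_x}\chi=0.
\]
\end{lemma}
\begin{proof}
The first two formulas are immediate on generators. For the third we have
$i_{E_x}\theta=x^\natural-\Phi^{-1}x^\natural\Phi$. Hence
$i_{E_x}\chi=\frac12\Tr(i_{E_x}(\theta)\theta^2)
=\frac12\Tr(x(\theta^2-\bar\theta^2))=-\Tr(x\,d\vartheta)$.
\end{proof}

Given a double bracket and $a,b,c\in A$ we will always use the notation
\begin{gather*}
X=(H_a)_x,\qquad Y=(H_b)_y,\qquad Z=(H_c)_z,\\
\xi=[x,a]^\natural,\qquad \eta=[y,b]^\natural,\qquad
\zeta=[z,c]^\natural,\\
J(a,b,c)=XY\Tr(zc)+YZ\Tr(xa)+ZX\Tr(yb).
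\end{gather*}
The anti-symmetry of the bracket says that $X\Tr(yb)=-Y\Tr(xa)$. We also put
$\phi(g_1,g_2,g_3)=\Tr([g_1,g_2]g_3)$. This expression is alternating, and
invariant under simultaneous conjugation.

\begin{lemma}\label{jac}
We have $J(a,b,c)=\frac14\phi(\xi,\eta,\zeta)$ if and only if the identity
($\PP$1) holds for the triples $(a,b,c)$ and $(b,a,c)$.
\end{lemma}
\begin{proof}
The part of $XY\Tr(zc)$ with cyclic order $z,x,y$ is $\Tr(zT'xT''yT''')$,
where $T=\ldb a,\ldb b,c\rdb\rdb_L$. Summing cyclically, the corresponding
part of $J$ is given by $T=\ldb a,b,c\rdb$. Since
$r_{a,b}'xr_{a,b}''yr_{a,b}'''=\xi\eta$, the tensor $T=\ldb a,b,c\rdb_{qP}$
gives $\frac14\Tr(\zeta\xi\eta)$, which is the corresponding part of
$\frac14\phi(\xi,\eta,\zeta)$. Finally both $J$ and $\phi(\xi,\eta,\zeta)$
change sign when $(x,a)$ and $(y,b)$ are interchanged.
\end{proof}

\section{Generalities about bimodules}
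\subsection{Pairings}
Let $F=A\otimes_BA$, which we view as the direct summand of $A\otimes A$
generated by $u=\sum_pe_p\otimes e_p$. A bimodule map $F\to M$ is the same
as an element of $M^B$, namely the image of $u$. There is an exact sequence
\begin{equation}\label{res}
0\to\Omega\xrightarrow{\ \eps\ }F\xrightarrow{\ \mu\ }A\to0,
\qquad \eps(da)=au-ua,\quad\mu(u)=1.
\end{equation}
As an element of $A\otimes A$ we have $\eps(\alpha)=E(\alpha)$. The
injectivity of $\eps$ has no commutative counterpart, and it is the source
of all rigidity below.

We use pairings with values in $A\otimes A$ which are linear for the inner
structure in the first argument and for the outer structure in the second.
We pair $D$ with $\Omega$, $\Omega$ with $D$, and $F$ with itself, by
\[
\la\delta,\alpha\ra=\delta(\alpha),\qquad
\la\alpha,\delta\ra=\delta(\alpha)^\circ,\qquad \la u,f\ra=f.
\]
In all cases $\la m,m'\ra=\la m',m\ra^\circ$, and an element which pairs to
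zero with everything is zero. For $\Omega$ this holds because $\eps$ is
injective. So a bimodule map $g$ between any two of $D,\Omega,F$ has at most
one \emph{adjoint} $g^*$, defined by $\la g^*m',m\ra=\la m',gm\ra$. When the
adjoints exist, $g^{**}=g$ and $(gh)^*=h^*g^*$.

Every bimodule map $P:\Omega\to D$ has an adjoint, and it is a double
bracket if and only if $P^*=-P$. The adjoint of the map $D\to\Omega$ given
by $\delta\mapsto\delta(\alpha)''\beta\delta(\alpha)'$ is obtained by
interchanging $\alpha$ and $\beta$. Hence
$\imath(\omega)^*=-\imath(\omega)$. If $A$ is smooth then two-forms and
bivectors correspond bijectively to the anti-symmetric maps $D\to\Omega$ and
$\Omega\to D$ respectively \cite[Prop.\ 3.1.4]{VdB2}.

We say that a bimodule map has \emph{finite rank} if it factors through a
finitely generated free bimodule. This holds for maps which factor through
$F$, for $\imath(\omega)$ by \eqref{contr}, and for the bracket of a
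bivector by \eqref{biv}. If an isomorphism between $\Omega$ and $D$ has
finite rank then so does the identity of $\Omega$, and hence $A$ is smooth.

\subsection{The maps attached to a unit}
Define $t:F\to\Omega$ and $\sigma:F\to F$ by $t(u)=\theta$ and
$\sigma(u)=\Phi u\Phi^{-1}$. Thus $t\sigma(u)=\bar\theta$ and
$\im t=Ad\Phi A$. From the definitions we get
\[
\eps^*(u)=E,\qquad t^*(\delta)=\delta(\theta)''u\,\delta(\theta)',\qquad
\sigma^*=\sigma^{-1}.
\]
Since $\eps(\theta)=u-\Phi^{-1}u\Phi$ we have the adjoint identities
\begin{equation}\label{basic}
\eps t=1-\sigma^{-1},\qquad t^*\eps^*=1-\sigma.
\end{equation}
The moment map equations take the form
\begin{equation}\label{moment}
(\BB2):\ \imath(\omega)\eps^*=\tfrac12t(1+\sigma),\qquad\qquad
(\PP2):\ Pt=\tfrac12\eps^*(1+\sigma^{-1}),
\end{equation}
and ($\CC$) becomes $P\imath(\omega)=1-\frac14\eps^*(1-\sigma^{-1})t^*$.
It will be convenient to replace $\imath(\omega)$ and $P$ by
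\begin{equation}\label{VQ}
V=\tfrac12tt^*-\imath(\omega):D\to\Omega,\qquad
Q=\tfrac12\eps^*\eps-P:\Omega\to D.
\end{equation}

\section{Forms and brackets with a moment map}
\subsection{Forms}
\begin{lemma}\label{forms}
Assume that $\omega$ satisfies ($\BB$2). Then $V$ has finite rank and
\begin{equation}\label{Veq}
V+V^*=tt^*,\qquad V\eps^*=-t\sigma,\qquad \eps V=t^*.
\end{equation}
Condition ($\BB$3) holds if and only if $V$ is surjective. In that case
$t^*$ is injective, $V$ is bijective and $A$ is smooth.
\end{lemma}
\begin{proof}
Finite rank and the first identity are clear. The second identity follows
from \eqref{basic}\eqref{moment}. Together they give $V^*\eps^*=t$, whose
adjoint is the third identity. By the second identity $\im t\subset\im V$,
so $\im V=\im\imath(\omega)+\im t$.

Assume that $V$ is surjective and $t^*\delta=0$. Then $V\delta=0$ since
$\eps$ is injective, and hence $V^*\delta=0$. So $\delta$ pairs to zero with
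$\im V=\Omega$, and $\delta=0$. Thus $t^*=\eps V$ is injective and $V$ is an
isomorphism of finite rank.
\end{proof}

\begin{lemma}\label{exist}
There is a form satisfying ($\BB$2) if and only if $\theta\in[A,\Omega]$. If
$\theta=\sum_i[a_i,\beta_i]$ then one may take
$\omega=\frac12\sum_i\beta_i\,da_i$.
\end{lemma}
\begin{proof}
Since $\mu\eps=0$, formula \eqref{contr} shows that
$\imath_E\omega\in[A,\Omega]$. As $\vartheta\equiv\theta$ modulo
$[A,\Omega]$, the condition is necessary.

Conversely put $V_0(\delta)=-\sum_i\delta(\beta_i)''da_i\,\delta(\beta_i)'$.
For the stated $\omega$ we have $\imath(\omega)=\frac12(V_0^*-V_0)$.
Furthermore
\[
t^*(\delta)=\sum_i\delta(\beta_i)''(ua_i-a_iu)\delta(\beta_i)'
=\eps V_0(\delta).
\]
Taking adjoints gives $V_0^*\eps^*=t$. By \eqref{basic} we also have
$\eps V_0\eps^*=1-\sigma=-\eps t\sigma$, so $V_0\eps^*=-t\sigma$. Hence
$\imath(\omega)\eps^*=\frac12t(1+\sigma)$.
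\end{proof}

\begin{lemma}\label{inj}
If $A$ is smooth then $\imath_E:\DR^3(A)\to\Omega^2A$ is injective.
\end{lemma}
\begin{proof}
Summing over cyclic rotations defines a map
\[
\DR^3(A)\to\Omega^3A/[A,\Omega^3A]=\Omega\otimes_{A^e}\Omega^2A.
\]
It is injective, because its composition with the projection to $\DR^3(A)$
is multiplication by $3$. By \eqref{contr}, $\imath_E$ is this map followed
by
\[
\eps\otimes1:\Omega\otimes_{A^e}\Omega^2A\to
F\otimes_{A^e}\Omega^2A\cong(\Omega^2A)^B.
\]
The latter is injective since $\Omega^2A=\Omega\otimes_A\Omega$ is a
projective bimodule.
\end{proof}

\begin{proposition}\label{B1}
If $A$ is smooth then at most one form satisfies ($\BB$2), and such a form
satisfies ($\BB$1).
\end{proposition}
\begin{proof}
The equation $\eps V=t^*$ determines $V$, hence $\imath(\omega)$, hence
$\omega$. By Lemma \ref{Elemma} we have $\Lie_{E_x}\omega=0$ modulo
commutators, and therefore
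\[
i_{E_x}d\omega=-d\,i_{E_x}\omega=-d\Tr(x\vartheta)=i_{E_x}\chi.
\]
So $\imath_E(d\omega-\chi)=0$, an identity which also occurs in
\cite[\S7]{VdB2}. Now apply Lemma \ref{inj}.
\end{proof}

\subsection{Brackets}
\begin{lemma}\label{brackets}
A bimodule map $P:\Omega\to D$ is a double bracket satisfying ($\PP$2) if
and only if
\begin{equation}\label{Qeq}
Q+Q^*=\eps^*\eps,\qquad Qt=-\eps^*\sigma^{-1}.
\end{equation}
In that case $t^*Q=\eps$, so $Q$ is injective. Moreover ($\PP$3) holds if
and only if $Q$ is surjective.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{basic}\eqref{moment}. The adjoint of the
second identity is $t^*Q^*=-\sigma\eps$. Hence
$t^*Q=(1-\sigma)\eps+\sigma\eps=\eps$. Finally $AEA=\im\eps^*\subset\im Q$,
so $\im Q=\im P+AEA$.
\end{proof}

\begin{lemma}\label{jacphi}
Assume ($\PP$2). Then for all $a,b\in A$ we have
\begin{equation}\label{XPhi}
X(\Phi)=-\tfrac12(\Phi\xi+\xi\Phi)
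\end{equation}
and $\ldb a,b,\Phi\rdb=\ldb a,b,\Phi\rdb_{qP}$.
\end{lemma}
\begin{proof}
Take $c=\Phi$ in \S\ref{aux}. Then $\zeta=[z^\natural,\Phi]$, and ($\PP$2)
says that $Z=E_h$ with $h=\frac12(z^\natural\Phi+\Phi z^\natural)$. Hence
\[
Z\Tr(xa)=\Tr(h\xi),\qquad Y\Tr(z\Phi)=-Z\Tr(yb)=-\Tr(h\eta).
\]
In the same way $\Tr(zX(\Phi))=-\Tr(h\xi)$, which gives \eqref{XPhi}.

Put $r=\ldb a,b\rdb$, so that $X(b)=r'xr''$ and $Y(a)=-r''yr'$. Then
\begin{align*}
ZX\Tr(yb)&=\Tr\bigl(y[r',h]xr''+yr'x[r'',h]\bigr)\\
&=\Tr\bigl(h([y,X(b)]-[x,Y(a)])\bigr)=\Tr\bigl(hX(\eta)-hY(\xi)\bigr).
\end{align*}
Adding $-X\Tr(h\eta)$ and $Y\Tr(h\xi)$ we obtain
$J(a,b,\Phi)=\Tr(Y(h)\xi-X(h)\eta)$. By \eqref{XPhi}
\[
-\Tr(X(h)\eta)=\tfrac14\Tr\bigl(z^\natural
(\Phi\xi\eta+\xi\Phi\eta+\eta\Phi\xi+\eta\xi\Phi)\bigr).
\]
Subtracting the same expression with $\xi$ and $\eta$ interchanged leaves
\[
J(a,b,\Phi)=\tfrac14\Tr\bigl(z^\natural[\Phi,[\xi,\eta]]\bigr)
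=\tfrac14\phi(\xi,\eta,\zeta).
\]
We conclude by Lemma \ref{jac}.
\end{proof}

\begin{proposition}\label{P1}
If $t^*$ is injective then at most one double bracket satisfies ($\PP$2),
and such a bracket satisfies ($\PP$1).
\end{proposition}
\begin{proof}
The equation $t^*Q=\eps$ determines $Q$ and hence $P$. For fixed $a,b$ the
map $\ldb a,b,-\rdb-\ldb a,b,-\rdb_{qP}$ is a $B$-linear derivation
$A\to A^{\otimes3}$, and it kills $\Phi$ by Lemma \ref{jacphi}. If we apply
any linear functional to the middle tensor factor we get an element
$\delta\in D$ with $\delta(\Phi)=0$. Then $t^*\delta=0$ and so $\delta=0$.
Since the functional was arbitrary, ($\PP$1) follows.
\end{proof}

\section{Rigidity}
\subsection{The main theorem}
The following result sharpens \cite[Theorem 7.1]{VdB2}.
\begin{theorem}\label{main}
Let $A$ be any $B$-algebra and let $\Phi$ be a unit commuting with $B$. The
following are equivalent.
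\begin{enumerate}
\item There is a form $\omega\in\DR^2(A)$ satisfying ($\BB$2)($\BB$3).
\item There is a bivector whose bracket satisfies ($\PP$2)($\PP$3).
\item There is a double bracket satisfying ($\PP$2), and
$\Phi^{-1}d\Phi\in[A,\Omega]$.
\item $A$ is smooth and the following sequence is exact:
\[
0\to D\xrightarrow{\ t^*\ }A\otimes_BA\xrightarrow{\ \mu\ }A\to0.
\]
\item $A$ is smooth, and for every bimodule $M$ and every $m\in M^B$
\[
m\otimes\Phi^{-1}d\Phi=0\text{ in }M\otimes_{A^e}\Omega
\quad\Longleftrightarrow\quad m\in M^A.
\]
\end{enumerate}
If these conditions hold then exactly one form satisfies ($\BB$2) and
exactly one double bracket satisfies ($\PP$2). They satisfy ($\BB$1),
($\BB$3), ($\PP$1), ($\PP$3) and ($\CC$), and they are given by \eqref{VQ}
with $V=\eps^{-1}t^*$ and $Q=V^{-1}$.
\end{theorem}
Condition (5) corresponds to the classical fact that the image of the
differential of a moment map is the annihilator of the stabilizer.
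\begin{proof}
We first show that (3) implies (1), (2) and the final assertions. Let $P$ be
any double bracket satisfying ($\PP$2). By Lemma \ref{exist} there is a form
$\omega$ satisfying ($\BB$2). Lemmas \ref{forms} and \ref{brackets} give
\[
\eps VQ=t^*Q=\eps,
\]
and hence $VQ=1$. So $V$ is surjective. By Lemma \ref{forms} it follows that
($\BB$3) holds, $A$ is smooth, $t^*$ is injective and $V$ is bijective. Then
$Q=V^{-1}$ is surjective, which is ($\PP$3). As $A$ is smooth, $P$ comes
from a bivector. Uniqueness, ($\BB$1) and ($\PP$1) follow from Propositions
\ref{B1} and \ref{P1}. The adjoint of ($\BB$2) is
$\eps\,\imath(\omega)=-\frac12(1+\sigma^{-1})t^*$. Together with ($\PP$2)
this gives $\eps^*\eps\,\imath(\omega)+Ptt^*=0$, so that
\[
1=QV=P\imath(\omega)+\tfrac14\eps^*\eps tt^*
=P\imath(\omega)+\tfrac14\eps^*(1-\sigma^{-1})t^*.
\]
This is ($\CC$).

(1)$\Rightarrow$(4). By Lemma \ref{forms}, $A$ is smooth and $t^*=\eps V$
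with $V$ bijective. Now use \eqref{res}.

(2)$\Rightarrow$(4). By Lemma \ref{brackets}, $Q$ is bijective and
$t^*=\eps Q^{-1}$. Since $Q$ has finite rank, $A$ is smooth.

(4)$\Rightarrow$(5). As $A$ is smooth we have
$M\otimes_{A^e}\Omega\cong\Hom_{A^e}(D,M)$, where $m\otimes\alpha$
corresponds to $\delta\mapsto\delta(\alpha)''m\,\delta(\alpha)'$. For
$m\in M^B$ let $\hat m:F\to M$ send $u$ to $m$. Then
\begin{equation}\label{mult}
m\otimes\theta=0\iff\hat m\,t^*=0,\qquad\qquad
m\in M^A\iff\hat m\,\eps=0.
\end{equation}
These conditions agree since $\im t^*=\im\eps$.

(5)$\Rightarrow$(3). Taking $M=A$ and $m=1$ we get $\theta\in[A,\Omega]$. So
there is a form satisfying ($\BB$2), and we have \eqref{Veq}. Now take
$M=F/\im t^*$ and let $m$ be the class of $u$. By \eqref{mult} we get
$\im\eps\subset\im t^*=\im\eps V$. Thus $V$ is surjective, and hence
bijective by Lemma \ref{forms}.

Put $Q=V^{-1}$. From $V\eps^*=-t\sigma$ we obtain $Qt=-\eps^*\sigma^{-1}$.
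Moreover $V+V^*=tt^*=V^*\eps^*\eps V$. Multiplying by $Q^*$ on the left and
by $Q$ on the right gives $Q^*+Q=\eps^*\eps$. By Lemma \ref{brackets},
$P=\frac12\eps^*\eps-Q$ is a double bracket satisfying ($\PP$2).
\end{proof}

\begin{corollary}\label{nondeg}
A smooth Hamiltonian double quasi-Poisson algebra is non-degenerate if and
only if $\Phi^{-1}d\Phi\in[A,\Omega]$.
\end{corollary}

\begin{example}
The class of $\Phi^{-1}d\Phi$ in $\Omega/[A,\Omega]$ is additive on products
of units. Hence it vanishes on products of group commutators, such as the
boundary element of a compact oriented surface with one boundary component.
It also takes the same value on $1+aa^*$ and $1+a^*a$, because
$a^*(1+aa^*)^{-1}=(1+a^*a)^{-1}a^*$, and similarly with $a$ and $a^*$
interchanged. So it vanishes on $\Phi=\prod(1+aa^*)^{\pm1}$ for a double
quiver. This recovers the non-degeneracy proved by fusion in
\cite[\S8]{VdB2}.
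\end{example}

\begin{example}\label{sharp}
The moment map equations do not suffice one at a time. Let $B=k$.
\begin{enumerate}
\item For $A=k[a]$ and $\Phi=1$ the form $\omega=0$ satisfies
($\BB$1)($\BB$2) but not ($\BB$3).
\item For $A=k[\Phi^{\pm1}]$ the bracket
$\ldb\Phi,\Phi\rdb=\frac12(\Phi^2\otimes1-1\otimes\Phi^2)$ satisfies
($\PP$2). It satisfies ($\PP$1) by Proposition \ref{P1}, but not ($\PP$3),
since $\theta\notin[A,\Omega]$.
\item For $A=k\la\Phi^{\pm1},a\ra$ there is a bracket defined by ($\PP$2)
and $\ldb a,a\rdb=0$. It violates ($\PP$1), since
$\ldb a,a,a\rdb=0\neq\ldb a,a,a\rdb_{qP}$.
\end{enumerate}
\end{example}

\begin{remark}
Suppose that a double bracket satisfies ($\PP$2)($\PP$3) but is not known to
come from a bivector. Then $t^*=\eps Q^{-1}$ is still injective, so the
bracket is unique and satisfies ($\PP$1). We do not know whether $A$ has to
be smooth in this case.
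\end{remark}

\subsection{Calabi-Yau structures}
Let $R=B[g^{\pm1}]$ and map $R$ to $A$ by $g\mapsto\Phi$. The class
$g^{-1}dg\in\HH_1(R)$ lifts to a Calabi-Yau structure $\kappa\in\HC_1^-(R)$
(see \cite[\S2]{BCS}). Write $(-)^!$ for the derived bimodule dual. A
\emph{relative Calabi-Yau structure} \cite{BD} extending $\kappa$ is a class
in $\HC^-_2(A,R)$ with boundary $\kappa$, such that the resulting
null-homotopy makes
\begin{equation}\label{cof}
A^![1]\to A\otimes^L_RR^![1]\otimes^L_RA\cong A\otimes^L_RA\to A
\end{equation}
into a cofibre sequence. The ``only if'' part of the next result is due to
\cite[\S5]{BCS}.
\begin{proposition}\label{cy}
Let $A$ be smooth. There is a relative Calabi-Yau structure extending
$\kappa$ if and only if the conditions of Theorem \ref{main} hold. It is
then unique.
\end{proposition}
\begin{proof}
By \eqref{res} we have $\HH_i(A)=0$ for $i\ge2$ and
$\HH_1(A)\subset\Omega/[A,\Omega]$. Hence $\HC_2^-(A)=0$ and
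$\HC_1^-(A)=\HH_1(A)$. So $\kappa$ has at most one lift to $\HC_2^-(A,R)$,
and it has one if and only if $\theta\in[A,\Omega]$. Assume that this is the
case, so that $\mu t^*=0$. We claim that \eqref{cof} is represented by
\[
\begin{CD}
F @>{-\sigma}>> F @>>> 0\\
@V{\eps^*}VV @VV{1-\sigma^{-1}}V @VVV\\
D @>>{t^*}> F @>>{\mu}> A
\end{CD}
\]
where the columns are complexes in homological degrees $1,0$.

The first column is the dual of the resolution \eqref{res}. The second is
induced from the same resolution for $R$, in which $t$ is an isomorphism and
$\eps t=1-\sigma^{-1}$. Over $R$ the isomorphism $R^![1]\to R$ defined by
$g^{-1}dg$ is $\delta\mapsto\delta(\theta)''\delta(\theta)'=\mu t^*(\delta)$.
By \eqref{basic} it lifts to the chain map $(-\sigma,t^*)$. Inducing to $A$
and composing with the restriction of double derivations proves the claim.

For degree reasons zero is the only null-homotopy. Since $\sigma$ is
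invertible, the total complex of the diagram is acyclic if and only if the
bottom row is a short exact sequence. This is condition (4).
\end{proof}

\section{Degenerate brackets}\label{secdirac}
In this section we drop non-degeneracy, and $A$ is again arbitrary. We equip
$D\oplus\Omega$ with the pairing
\[
\la(\delta_1,\alpha_1),(\delta_2,\alpha_2)\ra
=\la\delta_1,\alpha_2\ra+\la\alpha_1,\delta_2\ra.
\]
To $\ell=(\delta,\alpha)$ and $h\in\hat A$ we attach the pair
$\ell_h=(\delta_h,\Tr(h\alpha))$. It consists of a derivation and a one-form
modulo commutators, as in \S\ref{aux}. On such pairs we have the usual
pairing and twisted Dorfman bracket
\begin{align*}
\bigl((X,\alpha),(Y,\beta)\bigr)&=i_X\beta+i_Y\alpha,\\
[\![(X,\alpha),(Y,\beta)]\!]&=\bigl([X,Y],\
\Lie_X\beta-i_Yd\alpha-i_Yi_X\chi\bigr).
\end{align*}
(See \cite{AFH} for a general theory of double Dorfman brackets.) Note that
\begin{equation}\label{pairing}
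(a\ell b)_h=\ell_{bha},\qquad
\bigl((\ell_1)_g,(\ell_2)_h\bigr)
=\Tr\bigl(h\la\ell_1,\ell_2\ra'g\la\ell_1,\ell_2\ra''\bigr).
\end{equation}
We define the Courant tensor by
\[
\Tscr(\ell_1,\ell_2,\ell_3)
=\bigl([\![(\ell_1)_x,(\ell_2)_y]\!],(\ell_3)_z\bigr).
\]
For an isotropic sub-bimodule $L\subset D\oplus\Omega$ consider the
following conditions.
\begin{enumerate}
\item[($\DD$1)] $\Tscr$ vanishes on $L$.
\item[($\DD$2)] $L$ contains $\ell_E=(E,\vartheta)$.
\item[($\DD$3)] $\operatorname{pr}_\Omega(L)+Ad\Phi A=\Omega$.
\end{enumerate}
We call $L$ a \emph{double Dirac structure} if $L=L^\perp$ and ($\DD$1)
holds. For the graph of $\imath(\omega)$ the conditions ($\DD$2)($\DD$3) are
precisely ($\BB$2)($\BB$3).

Put $\lambda=\theta-\bar\theta$. For a double bracket $P$ let $L_P$ be the
sub-bimodule generated by $\ell_E$ and the elements
\[
\ell^a=\bigl(H_a,\ da-\tfrac14[a,\lambda]\bigr)\qquad(a\in A).
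\]
\begin{theorem}\label{dirac}
Let $A$ be any $B$-algebra and let $\Phi$ be a unit commuting with $B$.
\begin{enumerate}
\item The map $P\mapsto L_P$ is a bijection from the double brackets
satisfying ($\PP$2) to the isotropic sub-bimodules satisfying
($\DD$2)($\DD$3). All of these satisfy $L=L^\perp$.
\item Under this bijection ($\PP$1) is equivalent to ($\DD$1).
\item If the conditions of Theorem \ref{main} hold then $L_P$ is the graph
of $\imath(\omega)$.
\end{enumerate}
\end{theorem}
Thus the Hamiltonian double quasi-Poisson structures with moment map $\Phi$
are the same as the double Dirac structures satisfying ($\DD$2)($\DD$3).

\begin{proof}[Proof of Theorem \ref{dirac}(1)(3)]
We change coordinates by putting
$(\delta\mid\beta)=(\delta,\frac12tt^*\delta-\beta)$. The pairing becomes
\begin{equation}\label{newpair}
\la(\delta_1\mid\beta_1),(\delta_2\mid\beta_2)\ra
=\la t^*\delta_1,t^*\delta_2\ra-\la\delta_1,\beta_2\ra
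-\la\beta_1,\delta_2\ra.
\end{equation}
The bimodule generated by $\ell_E$ consists of the elements
\[
\rho(f)=\bigl(\eps^*f,\tfrac12t(1+\sigma)f\bigr)=(\eps^*f\mid-t\sigma f)
\qquad(f\in F).
\]
By \eqref{basic} we have
$\la(\delta\mid\beta),\rho(f)\ra=\la t^*\delta-\eps\beta,f\ra$.

Let $L$ be isotropic and assume ($\DD$2)($\DD$3). Then $t^*\delta=\eps\beta$
for all $(\delta\mid\beta)\in L^\perp$. The image of the map
$L\to\Omega:(\delta\mid\beta)\mapsto\beta$ contains $\im t$ by ($\DD$2), so
this map is surjective by ($\DD$3). If $(\delta\mid0)\in L^\perp$ then
$t^*\delta=0$. By \eqref{newpair} it follows that $\delta$ pairs to zero
with all of $\Omega$, and so $\delta=0$. Therefore
\[
L=L^\perp=\{(Q\beta\mid\beta):\beta\in\Omega\}
\]
for a unique bimodule map $Q$, and $t^*Q=\eps$. Now isotropy and ($\DD$2)
translate into the two equations \eqref{Qeq}. Conversely, if $Q$ satisfies
\eqref{Qeq} then $t^*Q=\eps$ by Lemma \ref{brackets}. Hence its graph is
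isotropic and satisfies ($\DD$2)($\DD$3). So Lemma \ref{brackets} gives a
bijection.

The graph of $Q$ is equal to $L_P$ because
\[
\tfrac12\rho(\eps\,da)-(Q\,da\mid da)
=\bigl(H_a,\ da-\tfrac14t(1-\sigma)\eps\,da\bigr)=\ell^a.
\]
Finally, if $Q=V^{-1}$ then $L_P$ consists of the elements
$(\delta\mid V\delta)=(\delta,\imath_\delta\omega)$.
\end{proof}

For part (2) we need two lemmas. In both of them $P$ satisfies ($\PP$2).
\begin{lemma}\label{tensor}
Condition ($\DD$1) holds for $L_P$ if and only if
$\Tscr(\ell^a,\ell^b,\ell^c)=0$ for all $a,b,c\in A$.
\end{lemma}
\begin{proof}
Let $\ell_1,\ell_2,\ell_3\in L_P$, and write $(X,\alpha_1)$, $(Y,\alpha_2)$,
$(Z,\alpha_3)$ for $(\ell_1)_x$, $(\ell_2)_y$, $(\ell_3)_z$. These pairs are
mutually orthogonal by \eqref{pairing}. The Cartan identities give
\[
i_X\Lie_Y\alpha_3+i_Y\Lie_Z\alpha_1
=Y(i_X\alpha_3+i_Z\alpha_1)+i_{[X,Y]}\alpha_3-i_Zi_Yd\alpha_1,
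\]
and the first term on the right vanishes. Hence
\begin{equation}\label{cyc}
\Tscr(\ell_1,\ell_2,\ell_3)=i_X\Lie_Y\alpha_3+i_Y\Lie_Z\alpha_1
+i_Z\Lie_X\alpha_2-i_Zi_Yi_X\chi.
\end{equation}
So $\Tscr$ is cyclically symmetric on $L_P$, up to renaming the variables.
By its definition and \eqref{pairing}, replacing $\ell_3$ by $a\ell_3b$
amounts to the substitution $z\mapsto bza$. Thus it suffices to test
($\DD$1) on generators. By Lemma \ref{Elemma}
\[
[\![(\ell_E)_x,\ell_y]\!]=\ell_{[x^\natural,y]}
\]
for every $\ell$. So by \eqref{pairing} and isotropy, $\Tscr$ vanishes on
the triples in $L_P$ which contain $\ell_E$.
\end{proof}

\begin{lemma}\label{courant}
We have $\Tscr(\ell^a,\ell^b,\ell^c)=J(a,b,c)-\frac14\phi(\xi,\eta,\zeta)$.
\end{lemma}
\begin{proof}
For $g\in\hat A$ put $g^\pm=\Phi^{\pm1}g\Phi^{\mp1}$ and
$Kg=\frac12(g^+-g^-)$. Then $\Tr(g_1\,Kg_2)=-\Tr(g_2\,Kg_1)$. Write
$\theta_X=i_X\theta$ and $\bar\theta_X=i_X\bar\theta$. By \eqref{XPhi}
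\[
\theta_X=-\tfrac12(\xi+\xi^-),\qquad
\bar\theta_X=-\tfrac12(\xi+\xi^+),\qquad i_X\lambda=K\xi,
\]
and similarly for $Y$ and $Z$. Since $d\lambda=-\theta^2-\bar\theta^2$ we
find
\begin{align*}
i_X\Lie_Y\lambda&=X(K\eta)+[\theta_X,\theta_Y]+[\bar\theta_X,\bar\theta_Y]\\
&=KX(\eta)+[\theta_X,\tfrac12\eta^-+\theta_Y]
+[\bar\theta_X,\tfrac12\eta^++\bar\theta_Y]\\
&=KX(\eta)+\tfrac14[2\xi+\xi^++\xi^-,\eta].
\end{align*}
We apply \eqref{cyc} with $\alpha_3=d\Tr(zc)-\frac14\Tr(\zeta\lambda)$, and
similarly for $\alpha_1,\alpha_2$. The exact parts contribute $J(a,b,c)$.
Furthermore
\[
i_X\Lie_Y\Tr(\zeta\lambda)=\Tr(Y(\zeta)K\xi)+\Tr(\zeta KX(\eta))
+\tfrac14\phi(2\xi+\xi^++\xi^-,\eta,\zeta).
\]
The first two terms cancel in the cyclic sum because $K$ is skew. Put
$\phi_0=\phi(\xi,\eta,\zeta)$ and
\[
\Sigma=\phi(\xi^++\xi^-,\eta,\zeta)+\phi(\xi,\eta^++\eta^-,\zeta)
+\phi(\xi,\eta,\zeta^++\zeta^-).
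\]
Then the first three terms of \eqref{cyc} add up to
$J(a,b,c)-\frac1{16}(6\phi_0+\Sigma)$. Using the invariance of $\phi$ under
conjugation we also have
\[
i_Zi_Yi_X\chi=\tfrac12\phi(\theta_X,\theta_Y,\theta_Z)
=-\tfrac1{16}\phi(\xi+\xi^-,\eta+\eta^-,\zeta+\zeta^-)
=-\tfrac1{16}(2\phi_0+\Sigma).
\]
Subtracting gives $J(a,b,c)-\frac14\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirac}(2)]
Combine Lemmas \ref{tensor}, \ref{courant} and \ref{jac}.
\end{proof}

\section{Coloured quivers}
\subsection{One colour}\label{mono}
Fix a partition of $\{1,\ldots,n\}$ into intervals. We write $i\prec j$ if
$i<j$ and $i,j$ lie in different intervals. An element $m$ of a bimodule is
\emph{upper triangular} if $e_ime_j=0$ for $i>j$, and \emph{block upper
triangular} if $e_ime_j=0$ for $i\succ j$. Lower triangular, diagonal and
their block versions are defined in the same way.

Fix $r\ge1$. Let $A$ be the $B$-algebra with the following generators:
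\begin{enumerate}
\item $v^l_{ij}\in e_iAe_j$ for $1\le l\le 2r$, where $i\succ j$ if $l$ is
odd and $i\prec j$ if $l$ is even;
\item $w_{ij}\in e_iAe_j$ for $i\neq j$;
\item $\gamma_i\in e_iAe_i$, together with an inverse in $e_iAe_i$.
\end{enumerate}
We put
\[
S_l=1+\sum_{i,j}v^l_{ij},\quad w_+=1+\sum_{i<j}w_{ij},\quad
w_-=1+\sum_{i>j}w_{ij},\quad\gamma=\sum_i\gamma_i,
\]
and we impose the relation
\begin{equation}\label{rel}
S_1S_2\cdots S_{2r}=w_+\gamma w_-.
\end{equation}
For $r=1$ this reads $v_-v_+=w_+\gamma w_-$, and $A$ is the \emph{Boalch
algebra} \cite{Bo2,FF} of the complete multipartite quiver given by the
partition. Allowing $r>1$ costs nothing.

\begin{proposition}\label{onecolour}
The pair $(A,\gamma)$ satisfies condition (5) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
Put $S=S_1\cdots S_{2r}$. A $B$-linear derivation $\partial:A\to M$ is given
by its values on the generators, subject to
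\[
w_+^{-1}\partial(S)w_-^{-1}=w_+^{-1}\partial(w_+)\gamma+\partial(\gamma)
+\gamma\,\partial(w_-)w_-^{-1}.
\]
The three terms on the right range independently over the strictly upper
triangular, the diagonal and the strictly lower triangular elements of $M$.
So the $\partial(v^l_{ij})\in e_iMe_j$ may be chosen freely, and they
determine $\partial$. Thus $\Omega$ is the direct sum of the bimodules
$A\,dv^l_{ij}A\cong Ae_i\otimes e_jA$, and $A$ is smooth. The diagonal part
of the same equation gives
\[
\theta=\gamma^{-1}d\gamma=\bigl(w_-S^{-1}dS\,w_-^{-1}\bigr)^\natural.
\]

Now let $m\in M^B$, i.e.\ let $m$ be diagonal. Define
\[
m_{2r}=w_-^{-1}mw_-,\qquad m_{l-1}=S_lm_lS_l^{-1}\quad(1\le l\le2r).
\]
By \eqref{rel} we have $m_0=w_+\gamma m\gamma^{-1}w_+^{-1}$. In
$M\otimes_{A^e}\Omega$ we get
\[
m\otimes\theta=m_{2r}\otimes S^{-1}dS=\sum_lm_l\otimes S_l^{-1}dS_l
=\sum_{l,i,j}e_jm_lS_l^{-1}e_i\otimes dv^l_{ij}.
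\]
Hence $m\otimes\theta=0$ if and only if
\begin{equation}\label{tri}
\text{$m_l$ is block upper (lower) triangular for even (odd) }
l\in\{1,\ldots,2r\}.
\end{equation}
If $m\in M^A$ then all $m_l$ are equal to $m$, and \eqref{tri} holds.

Conversely assume \eqref{tri}. Then $S_l$ and $m_l$ are block triangular of
the same type, and the block diagonal part of $S_l$ is $1$. So $m_{l-1}$ is
block triangular of this type as well, with the same block diagonal part as
$m_l$. It follows that $m_1,\ldots,m_{2r-1}$ are block triangular of both
types. The same is true for $m_{2r}$, which is lower triangular, and for
$m_0$, which is upper triangular. Hence all $m_l$ are block diagonal, and
therefore they are all equal.

Their common value is both upper and lower triangular, so it is diagonal.
Comparing the diagonal parts of $m_{2r}$ and $m_0$, it is equal to $m$ and
to $\gamma m\gamma^{-1}$. Consequently $m$ commutes with $\gamma$, $w_\pm$
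and all $S_l$. As $m$ also commutes with $B$, it commutes with every
generator of $A$.
\end{proof}

\subsection{Several colours}
A coloured quiver $\Upsilon$ with vertices $1,\ldots,n$ amounts to the
following data \cite{Bo2,FF}. There is a finite set of colours. For each
colour $c$ there is a set of vertices $I_c$, with a total order and a
partition into intervals. For each vertex $p$ there is a total order on the
colours.

Let $A_c$ be the product of $\prod_{p\notin I_c}ke_p$ and the algebra of
\S\ref{mono} on the vertices $I_c$ (with $r=1$). Put
$\Phi_c=\gamma_c+\sum_{p\notin I_c}e_p$. The Boalch algebra
$\mathcal B(\Upsilon)$ is the free product of the $A_c$ over $B$. Its unit
$\Phi$ is defined by $\Phi e_p=\prod_c\Phi_ce_p$, where the product is taken
in the order attached to $p$.

\begin{theorem}\label{boalch}
For every coloured quiver $\Upsilon$ there is a unique double bracket on
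$\mathcal B(\Upsilon)$ satisfying ($\PP$2) for $\Phi$. It makes
$\mathcal B(\Upsilon)$ into a non-degenerate Hamiltonian double
quasi-Poisson algebra. There is also a unique quasi-bisymplectic form with
moment map $\Phi$, and it is compatible with the bracket. The same holds if
an arbitrary $r\geq1$ is chosen for each colour.
\end{theorem}
\begin{proof}
We check condition (5) of Theorem \ref{main} for $A=\mathcal B(\Upsilon)$.
It holds for each $(A_c,\Phi_c)$. This follows from Proposition
\ref{onecolour}, since for $p\notin I_c$ the elements of $e_pMe_p$ commute
with $A_c$ and give zero when tensored with $\theta_c=\Phi_c^{-1}d\Phi_c$.
We have
\[
\Omega=\bigoplus_cA\otimes_{A_c}\Omega_{A_c/B}\otimes_{A_c}A,
\]
so $A$ is smooth.

Define $g_c\in A^B$ by letting $g_ce_p$ be the ordered product of the
$\Phi_{c'}e_p$ over the colours $c'$ which come after $c$ at $p$. Then
$\theta=\sum_cg_c^{-1}\theta_cg_c$. For $m\in M^B$ put $m_c=g_cmg_c^{-1}$.
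Then $m\otimes\theta=\sum_cm_c\otimes\theta_c$, and the terms lie in
different direct summands. So $m\otimes\theta=0$ if and only if $m_c$
commutes with $A_c$ for every $c$. This is certainly true if $m\in M^A$.

Conversely assume that it is true, and fix $p$. For the last colour at $p$
we have $m_ce_p=me_p$. If $c'$ is the immediate predecessor of $c$ at $p$
then $m_{c'}e_p=\Phi_cm_c\Phi_c^{-1}e_p=m_ce_p$. Hence $m_c=m$ for all $c$,
and $m\in M^A$.
\end{proof}

In characteristic zero it now follows from \cite[Prop.\ 5.1.5]{VdB1}, as
explained in \cite{FF}, that every fission algebra
$\mathcal B(\Upsilon)/(\Phi-q)$ with $q\in B^\times$ carries an
$H_0$-Poisson structure.

\subsection{Representation spaces}
Rigidity also allows us to recognize the induced forms on representation
spaces without computing them. Let $k=\CC$. We write $\tr(\omega)$ for the
two-form which $\omega\in\DR^2(A)$ induces on these spaces.
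\begin{proposition}\label{recog}
Let $A$ be smooth and finitely generated, and let
$\omega_1,\omega_2\in\DR^2(A)$. Assume that, for every dimension vector,
$\tr(\omega_1)$ and $\tr(\omega_2)$ have the same contractions with the
vector fields generating the group action. Then
$\tr(\omega_1)=\tr(\omega_2)$ for every dimension vector.
\end{proposition}
\begin{proof}
Write $\omega_1-\omega_2=\sum_i\alpha_i\beta_i$. Let $N,N'$ be finite
dimensional modules. For $B$-linear derivations $X:A\to\Hom(N,N')$ and
$Y:A\to\Hom(N',N)$ put
\[
s(X,Y)=\sum_i\tr(X(\alpha_i)Y(\beta_i))-\tr(Y(\alpha_i)X(\beta_i)).
\]
This is the value of $\tr(\omega_1-\omega_2)$ on two off-diagonal tangent
vectors at $N\oplus N'$. By hypothesis it vanishes if $X$ is the commutator
with a $B$-linear map $N\to N'$.

Now let $X,Y:A\to\End(N)$ be tangent vectors at $N$. Let $\iota:N\to N'$ be
the inclusion of $N$ in its self-extension defined by $X$. Then $\iota X$ is
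the commutator with the obvious $B$-linear splitting of this extension.
Since $\Omega$ is projective and $\Hom(N',N)\to\End(N)$ is surjective, we
have $Y=Y'\iota$ for a derivation $Y':A\to\Hom(N',N)$. Therefore
$s(X,Y)=s(\iota X,Y')=0$. As the representation spaces are smooth, this
finishes the proof.
\end{proof}

\begin{remark}
Boalch obtains his quasi-Hamiltonian form on the representation spaces of
$\mathcal B(\Upsilon)$ from the fission spaces of \cite{Bo1}, by fusion and
reduction \cite[\S5]{Bo2}. The result is a sum of traces of products of two
Maurer-Cartan forms, built from the blocks of $v_\pm$, $w_\pm$ and $\gamma$
by a formula which does not depend on the dimension vector. So it is the
trace of an element of $\DR^2(\mathcal B(\Upsilon))$. If it is normalized to
satisfy the same moment map equation as ours, then by Proposition
\ref{recog} it is the form induced by Theorem \ref{boalch}.
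\end{remark}

\end{document}
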